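# ON STRUTS BETWEEN POINT CHARGES AND BETWEEN BLACK HOLES IN THE STATIC EINSTEIN–MAXWELL–BORN–INFELD EQUATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Static, asymptotically flat solutions of the Einstein–Maxwell–Born–Infeld equations with $N\ge2$ centres are constructed. They are of two kinds. (a) Point charges of arbitrary magnitudes and signs, far apart on a line, generate a solution when gravity is weak. Its only other singularities are conical struts between neighbouring charges, and their angles are computed to leading order. For every odd $N$ there are charges for which all struts are absent. (b) For every $N\ge2$, and at any strength of gravity, there are smooth solutions with $N$ black holes of nonzero surface gravity and no struts. Einstein–Maxwell theory has no such solutions.

**Keywords:**

*Geometry*: static metrics, conical singularities, gluing;

*Relativity*: black hole equilibrium, struts;

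*Electromagnetism*: Born–Infeld theory, point charges.

## 1. Introduction

The subject of this paper is the system

$$\Delta V=2GLV,\qquad \mathrm{Ric}-V^{-1}\nabla^2V=2G\,(Hg-E\otimes D),\tag{1}$$

$$VE=-du,\qquad \operatorname{div}D=0,\qquad D=E/w,\tag{2}$$

for a Riemannian 3-metric $g$, a lapse $V>0$ and a potential $u$. Here $G$ is Newton's constant, and

$$w=\sqrt{1-|E|^2},\qquad H=w^{-1}-1,\qquad L=1-w .$$

Thus $0\le L\le H$ and $|E||D|=H+L$. These are the Einstein–Maxwell–Born–Infeld equations for the spacetime metric $-V^2dt^2+g$ and a purely electric field, with Born's field strength as unit.

Put $\delta=3/4$. A solution is *asymptotically flat* if $g-g_{\rm Eucl}$, $V-1$ and $u$ are $O(|x|^{-\delta})$ at infinity, each derivative gaining one order. The *charge* inside a surface is the flux of $D/4\pi$ through it. We meet three kinds of inner boundary.

- A *point charge* is a puncture near which $g$ is bi-Lipschitz to the Euclidean metric, $V$ has a positive limit, and $|D|$ is comparable to $\mathrm{dist}^{-2}$. In particular $|E|\to1$, and the field energy is finite.
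- A *strut* is a segment along which $g$ has a cone angle other than $2\pi$.
- A *nondegenerate horizon* is a boundary sphere up to which the fields are smooth, and on which $V=0$ and $|dV|$ is a constant $\kappa>0$, the surface gravity.

We prove two theorems.

**Theorem 1.1.** *Let $z_1<\dots<z_N$ and $q_1,\dots,q_N\in\mathbb R\setminus\{0\}$.*

*(a) For all small $\epsilon>0$ and all $0<G<G_0(\epsilon)$ there is an axisymmetric, asymptotically flat solution of (1), (2) on $\mathbb R^3$ with point charges $q_n$ at $s_n=(0,0,z_n/\epsilon)$. It is smooth elsewhere, except that it has a constant cone angle $\Theta_k$ along the segment from $s_k$ to $s_{k+1}$. These angles satisfy*

$$\lim_{\epsilon\to0}\,\lim_{G\to0}\frac{\Theta_k-2\pi}{8\pi G\epsilon^2}=-\sum_{i\le k<j}\frac{q_iq_j}{(z_j-z_i)^2}.\tag{3}$$

*(b) Let $N\ge3$ be odd, and let $(z_n)$ avoid a certain proper algebraic set, which is empty for $N=3$. Then for all small $\epsilon$ and $0<G<G_0(\epsilon)$ the charges can be chosen so that there is no strut.*

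**Theorem 1.2.** *For every $G>0$ and every $N\ge2$ there are smooth asymptotically flat solutions of (1), (2) on $\mathbb R^3$ minus $N$ balls, whose $N$ boundary spheres are nondegenerate horizons. For $N=2$ the charges can be any two numbers of like sign. For $N\ge3$ they can have any common value outside a finite set.*

**Remark 1.3.** Theorem 1.2 is a case of Theorem 4.1, which turns every regular Newton–Coulomb equilibrium of black holes into exact solutions. Both constructions require large separations, and neither asserts uniqueness.

The problem comes from Kiessling [Ki]. After studying point charges in flat space, he asked whether the results extend to general relativity. He also recorded the common expectation, expressed by Gibbons [Gi], that struts would appear between the charges. Theorem 1.1 answers this for collinear charges and weak gravity: the solutions exist, two charges are joined by a strut, and three need not be.

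The one-centre solutions are due to Hoffmann [Ho] and were analysed rigorously by Tahvildar-Zadeh [TZ]. We know of no earlier existence theorem with several centres. The flat theory has advanced considerably [BCF, BIMM, DM], but we need precise information at the charges and will construct the flat solution directly.

For black holes, struts go back to Bach and Weyl [BW]; see [We] for Einstein–Maxwell theory. Without struts, static asymptotically flat solutions with several nondegenerate horizons do not exist in vacuum [BM] or in Einstein–Maxwell theory [Ma]. The only static equilibria of the latter theory are the degenerate ones of Majumdar and Papapetrou [CT]. Theorem 1.2 shows that this rigidity is lost under Born's law. Binaries balanced by scalar hair have been found numerically [HR]. The rigorous constructions closest to ours concern elastic bodies [AS] and black holes with a positive cosmological constant [LR, St].

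Several ideas are borrowed. We use the Riemannian description of horizons as in [ACD], DeTurck's gauge fixing [De], gluing under a balancing condition as in [Ka], and the surface integrals of Einstein, Infeld and Hoffmann [EIH]. It is known in physics that corrections to Maxwell's law can lower the extremal mass below the charge [KMP]. Section 3 uses the Regge–Wheeler gauge [RW] and is related to the stability analysis in [MS].

Section 2 proves Theorem 1.1. Section 3 shows that the spherical black holes have no nontrivial static perturbations, and Section 4 glues them together. Section 5 deduces Theorem 1.2. Sections 6 and 7 contain an extension and open problems.

Hölder exponents are $1/4$ unless stated otherwise. Let $d(x)=\max(1,\min_n|x-s_n|)$. A tensor $v$ lies in $C^k_\sigma$ if $d^\sigma v$ is uniformly bounded in $C^{k,1/4}$ on balls of radius $d/10$, rescaled to unit size. Constants are locally uniform in the charges, masses and positions. They are independent of $\epsilon$, except where $\epsilon$ is declared fixed.

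## 2. Point charges

In this section we prove Theorem 1.1.

### 2.1 Preliminary considerations

Write $V=e^U$ and $g=e^{-2U}(\gamma+W^2d\varphi^2)$. Here $\gamma$ is a metric on the half-plane $\{(\rho,z):\rho\ge0\}$, and $W$ vanishes on the axis. Then $|E|=|du|_\gamma$. With $M=We^{-2U}$, and with all operators and the Gauss curvature $K_\gamma$ referring to $\gamma$, equations (1), (2) become

$$\operatorname{div}(M\nabla u/w)=0,\qquad \operatorname{div}(W\nabla U)=2GML,\qquad \Delta W=2GM(L-H),\tag{4}$$

$$K_\gamma=K:=|dU|^2-2Ge^{-2U}L,\tag{5}$$

$$S:=\nabla^2W-(\Delta W)\gamma+W\big(2\,dU\otimes dU-|dU|^2\gamma\big)-2GM\big(w^{-1}du\otimes du-L\gamma\big)=0.\tag{6}$$

If (4) holds, then $S$ is trace-free and

$$\operatorname{div}S=(K_\gamma-K)\,dW.\tag{7}$$

Indeed, the first two terms of $S$ together have divergence $K_\gamma dW$. The third has divergence $4GML\,dU-|dU|^2dW$, and the fourth has divergence $2GL\,dM$. We shall solve (4), (5) and recover (6) from (7).

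We regard functions as axisymmetric on $\mathbb R^3$, or as even on the doubled plane, except that $W$ is odd. Let $B_n$ be the unit half-disc about $s_n$, with polar coordinates $(r,\theta)$ and $\rho=r\sin\theta$. Let $\Omega$ be the rest of the half-plane. On $B_n$ we use two kinds of spaces:

- $\mathcal A$, the functions which are $C^{1/4}$ in the variables $(r^2,\theta)$;
- $T^k_\sigma$, the functions $h$ for which $r^{-\sigma}h$ is bounded in $C^{k,1/4}$ in the variables $(\log r,\theta)$.

The space $\mathcal A$ is an algebra, and $T^0_{1/2}\subset\mathcal A\subset T^0_0$. Elements of $\mathcal A$ converge as $r\to0$, uniformly and at the rate $r^{1/2}$.

Norms are taken on the $B_n$ and on $\Omega$ separately. The functions $u,U,W$ will be continuous, but their derivatives may jump across $r=1$. Schauder estimates for equations in divergence form hold in such piecewise norms [LU].

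### 2.2 A degenerate Schauder estimate

Born's potential of the $n$-th charge is

$$u_n=\int_{|x-s_n|}^\infty\frac{q_n\,dr}{\sqrt{r^4+q_n^2}}.$$

Let $\chi_n$ be a radial cut-off, equal to 1 for $|x-s_n|\le2$ and to 0 for $|x-s_n|\ge3$. Put

$$u_{\rm app}=\sum_ju_j-\sum_n\chi_n\sum_{j\ne n}\big(u_j-u_j(s_n)\big).$$

Let $A$ be the derivative of $p\mapsto p/\sqrt{1-|p|^2}$ at $\nabla u_{\rm app}$.

Let $\mathcal X$ consist of the axisymmetric meridional vector fields $X\in C^0_{1+\delta}(\Omega)$ whose orthonormal components satisfy $r^2X_r,X_\theta\in\mathcal A$ on each $B_n$. Let $\mathcal V$ consist of the continuous $v\in C^1_\delta(\Omega)$ with $r^{-4}\partial_rv,\ r^{-3}\partial_\theta v\in\mathcal A$. Angular components vanish on the axis. *Test functions* $\zeta\in C_c^\infty(\mathbb R^3)$ are required to be constant near each $s_n$.

**Lemma 2.1.** *For each $X\in\mathcal X$ there is a unique $v\in\mathcal V$ with $\int(A\nabla v-X)\cdot\nabla\zeta=0$ for all test functions $\zeta$. Moreover $\|v\|_{\mathcal V}\lesssim\|X\|_{\mathcal X}$.*

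*Proof.* In $B_n$ the eigenvalues of $A$ are $\mu^3$ (radial) and $\mu$ (tangential), where $\mu=(1+q_n^2/r^4)^{1/2}$. On $\Omega$ the matrix $A$ is uniformly elliptic and $A-I=O(d^{-4})$. Hence $\int A^{-1}X\cdot X\lesssim\|X\|^2$, and the Lax–Milgram lemma gives a unique solution in the energy completion of the test functions.

Local Schauder estimates bound $v$ away from the $s_n$. The weighted bound follows by cutting off $v$ near the charges, moving $(A-I)\nabla v$ to the right side, and using the Newton potential.

Near $s_n$, subtract the constant $v(s_n)$. Put $t=\int_0^r dr/(r\mu)$ and $m=r\mu^2$. Then $t$ is a smooth function of $r^2$ with positive derivative, and $t^{3/2}m$ is smooth and positive. On the cylinder $(0,t_1)\times S^2$ the equation reads

$$\operatorname{div}Y=\operatorname{div}\tilde X,\qquad Y=m\nabla v,\quad \tilde X=(r^2X_r,\ r^2\mu X_\theta),$$

with $v=0$ at $t=0$. We must show that $Y$ is Hölder continuous up to $t=0$. We use Campanato's method; compare [DP] for such weights.

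Suppose first that $\tilde X=0$. Derivatives of $v$ along rotations solve the same equation, so they have finite energy locally. By Sobolev's inequality on $S^2$ and Cauchy–Schwarz in $t$, they are $O(t^{5/4})$. Integrating $\partial_t(m\,\partial_tv)=-m\Delta_{S^2}v$ twice improves this to $O(t^{5/2})$. It follows that $Y$ is Lipschitz, and normal to the boundary at $t=0$. After rescaling, these bounds are uniform on small half-balls.

In general, fix a boundary point. Let $e(R)$ be the minimum over $c\in\mathbb R$ of the mean of $|Y-c\,\partial_t|^2$, with weight $1/m$, over the half-ball of radius $R$. Note that $c\,\partial_t$ is the flux of the solution $c\int dt/m$. Subtracting a multiple of $\partial_t$ and a rotation field, both divergence-free, we may assume that $\tilde X$ vanishes at the centre. Comparison with the homogeneous solution having the same boundary values gives, for small $\vartheta$,

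$$e(\vartheta R)\le C\vartheta^2e(R)+C_\vartheta R^{1/2}\|X\|^2 .$$

Iteration yields $e(R)\lesssim R^{1/2}\|X\|^2$ at every boundary point. Together with interior Schauder estimates on balls of radius $t/2$, this gives $\|Y\|_{C^{1/4}}\lesssim\|X\|$. Q.E.D.

### 2.3 The solution without gravity

Suppose that $\gamma=dr^2+r^2j^2d\theta^2$ near $s_n$, and that $u=u_{\rm app}+v$. Then

$$\frac{w^2}{r^4}=\frac1{r^4+q_n^2}-2u_n'\,\frac{\partial_rv}{r^4}-r^4\Big(\frac{\partial_rv}{r^4}\Big)^2-\Big(\frac{\partial_\theta v}{r^3j}\Big)^2.\tag{8}$$

So $w/r^2$ is a positive element of $\mathcal A$, which depends smoothly on $j\in\mathcal A$ near 1 and on small $v\in\mathcal V$.

In flat space, where $j=1$, we want $X=\nabla u/w$ to satisfy

$$\int X\cdot\nabla\zeta=4\pi\sum_nq_n\zeta(s_n)\quad\text{for all test functions }\zeta.\tag{9}$$

The field $\sum_nq_n\nabla|x-s_n|^{-1}$ satisfies (9), and it differs from the field $X$ of $u_{\rm app}$ by $O(\epsilon^2)$ in $\mathcal X$. By (8), the map $v\mapsto X$ is smooth from a fixed ball of $\mathcal V$ into $\mathcal X$, with bounds independent of $\epsilon$. Lemma 2.1 and the contraction principle give a solution

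$$u_0=u_{\rm app}+v_0,\qquad \|v_0\|_{\mathcal V}\lesssim\epsilon^2.\tag{10}$$

By perturbation, Lemma 2.1 also holds for the linearization at $u_0$.

### 2.4 Switching on gravity

Fix $\epsilon$. Formula (8) depends on $r$ being exactly the $\gamma$-distance from the charge. We therefore use geodesic polar coordinates near the charges and conformal coordinates elsewhere:

$$\gamma=P^2dr^2+r^2j^2d\theta^2\ \text{ on }B_n,\qquad \gamma=e^{2\lambda}(d\rho^2+dz^2)\ \text{ on }\Omega .$$

Here $P=1+c_nb(r)$, where $b\in C_c^\infty(\tfrac12,1)$ is fixed and $\int b=1$. The unknowns are numbers $c_1,\dots,c_N,c_\infty$, a potential $u\in u_0+\mathcal V$, and functions with

$$\lambda,U\in C^1_\delta(\Omega),\qquad W-\rho\in C^1_{\delta-1}(\Omega),$$

$$j\in C^{1/4}[0,\pi]\oplus T^0_{1/2},\qquad U-U(s_n)\in T^1_{1/2},\qquad W/r\in C^{1,1/4}[0,\pi]\oplus T^1_{1/2}\quad\text{on }B_n.$$

Write $j_0(\theta)$ for the limit of $j$ as $r\to0$.

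We impose (4) weakly, the first equation in the form (9) with the charges prescribed. Fix a nonzero bump function $b_\infty\ge0$ in the interior of $\Omega$, and replace (5) by

$$rj=\int_0^rPk\,dr,\quad\text{where } k:=j_0-\int_0^rKP\,rj\,dr,\qquad\text{on }B_n,\tag{11}$$

$$j=e^\lambda,\qquad k=1+\partial_r\lambda\qquad\text{on }r=1,\tag{12}$$

$$(\partial_\rho^2+\partial_z^2)\lambda=-Ke^{2\lambda}+c_\infty b_\infty\qquad\text{on }\Omega.\tag{13}$$

These equations say that $K_\gamma=K-c_\infty b_\infty e^{-2\lambda}$, with no curvature concentrated on $r=1$. No angular derivative of $j$ occurs.

On $B_n$ the functions $j$, $W/\rho$, $U$, $L$ and $r^2H$ lie in $\mathcal A$, and $r^2K\in T^0_{1/2}$. Hence the equations depend smoothly on the unknowns, on $G$ and on the charges, with values in the following Banach spaces. Distributions carry the quotient norm.

- For $u$: the functionals $\zeta\mapsto\int X\cdot\nabla\zeta$ with $X\in\mathcal X$.
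- For $U$: the distributions $\operatorname{div}X+h$ on $\mathbb R^3$. Here $X\in T^0_{-1/2}$ and $h$ is bounded on $B_n$, while $X\in C^0_{1+\delta}$ and $h=O(d^{-2-\delta})$ on $\Omega$.
- For $W$: the odd distributions $\operatorname{div}X+h$ on the punctured plane. Here $X\in X_0(\theta)+T^0_{1/2}$ with $X_0\in C^{1/4}$, and $rh=h_0(\theta)+O(r^{1/2})$, on $B_n$. On $\Omega$, $X\in C^0_\delta$ and $h=O(d^{-1-\delta})$.
- For (11) divided by $r$, for (12) and for (13): $T^0_{1/2}$, $C^{1/4}[0,\pi]$ and $d^{-2-\delta}L^\infty$, respectively.

At $G=0$ we have the flat solution $U=\lambda=0$, $j=1$, $W=\rho$, $u=u_0$, with all $c$'s zero. We claim that the linearization there is an isomorphism. The linearization of $K$ vanishes, so the linear system can be solved in four steps, each with a unique solution.

(i) The equation for $\dot U$ is Poisson's equation on $\mathbb R^3$. The Newton potential solves it in the stated space.

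(ii) The equation for $\dot W$ is $\Delta\dot W=\operatorname{div}X+h$, where $X$ comprises the data and the variation of $\gamma$. Its homogeneous part at $s_n$ is the Dirichlet problem

$$a''+a=X_{0,r}+X_{0,\theta}'+h_0\quad\text{on }[0,\pi],\qquad a=\lim_{r\to0}\dot W/r.$$

This is solvable if and only if

$$\int_0^\pi\big((X_{0,r}+h_0)\sin\theta-X_{0,\theta}\cos\theta\big)\,d\theta=0.$$

The variation of $\gamma$ contributes $(-\sin\theta,\cos\theta)\,\dot j_0$ to $X_0$, and hence $-\int\dot j_0$ to this integral. So the condition fixes the mean of $\dot j_0$ at each charge.

(iii) Up to data, (11) and (12) give $\dot j=\dot j_0+\dot c_nr^{-1}\int_0^rb$ on $B_n$, together with $\dot\lambda=\dot j_0+\dot c_n$ and $\partial_r\dot\lambda=\dot j_0$ on $r=1$. Since the mean of $\dot j_0$ is known, these conditions prescribe $\partial_r\dot\lambda-(\dot\lambda-\operatorname{mean}\dot\lambda)$ on each circle.

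Together with (13), this is a boundary value problem with the quadratic form

$$\int_\Omega|\nabla\dot\lambda|^2+\sum_n\int_{r=1}|\dot\lambda-\operatorname{mean}\dot\lambda|^2,$$

which is coercive modulo constants. Its one solvability condition fixes $\dot c_\infty$. The solution tends to a constant at the rate $d^{-\delta}$, and we normalize that constant to zero. This determines $\dot\lambda$, and then $\dot c_n$ and $\dot j$.

(iv) Subtract from $\dot W$ a cut-off of $ra(\theta)$ at each charge. The Dirichlet Green function of the half-plane gives the remainder, which changes $a$ only by a multiple of $\sin\theta$. Finally, Lemma 2.1 gives $\dot u$.

The implicit function theorem now yields a solution for small $G$. It lies within $O(G)$ of the flat one and depends continuously on the charges.

### 2.5 The solution is smooth and satisfies the remaining equations

Let $e=e^1+ie^2$ be the polar orthonormal coframe of $\gamma$ on and near $B_n$. Put $\varpi=k\,d\theta$ on $B_n$, and $\varpi=(1+r\partial_r\lambda)\,d\theta-r^{-1}\partial_\theta\lambda\,dr$ outside. By (11)–(13), the identities $de=-i\varpi\wedge e$ and $d\varpi=-K_\gamma\,dA$ hold weakly, also across $r=1$ and across the axis.

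Solve $d{*}df=d\varpi$ locally, and write $\varpi-{*}df=d\chi$. Then $e^{-f+i\chi}e$ is closed. It is therefore the differential of a bi-Lipschitz coordinate $y=y_1+iy_2$, in which

$$\gamma=e^{2f}|dy|^2,\qquad \Delta_yf=-K_\gamma e^{2f}.$$

Near the axis we arrange that the axis is $y_1=0$.

In such coordinates $f$ and $W$ have bounded Laplacians, so $W/y_1$ is Hölder continuous, and it is positive. The equations for $U$ and $u$, lifted to $\mathbb R^3$, are then locally uniformly elliptic with Hölder coefficients. Thus $U$ and $u$ have Hölder continuous gradients. We now iterate Schauder's estimates for $f$ in $\mathbb R^2$, for $U,u$ in $\mathbb R^3$, and for $W/y_1$ in $\mathbb R^4$. This gives smoothness away from the charges, and the decay of all derivatives at infinity.

**Proposition 2.2.** *For small $G$ we have $c_\infty=0$ and $S=0$.*

*Proof.* On the doubled plane, the Beltrami coefficient of $\gamma$ is $O(G)$ and has compact support. So there is a global isothermal coordinate $y=\rho+iz+O(1/d)$, which is $(1+O(G))$-quasiconformal and respects the reflection [AIM]. By (7), $Q=S_{11}-iS_{12}$ is holomorphic away from the charges and the support of $b_\infty$. At infinity $Q=O(|y|^{-1-\delta})$. On the axis $S_{11}=0$, by parity.

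We show that $Q$ is regular at $s_n$. The Hölder bounds for quasiconformal maps and Koebe's theorem give

$$r^{1+\eta}\lesssim|y-y(s_n)|\lesssim r^{1-\eta},\qquad r^\eta\lesssim|dy|_\gamma\lesssim r^{-\eta},$$

where $\eta\to0$ as $G\to0$.

We have $|W|\lesssim r$ and $|\Delta W|\lesssim1/r$. Interior $W^{2,2}$ estimates on discs of radius comparable to $r$, and the mean value property of $Q$, give $|S|_\gamma\lesssim1/r$. So $Q$ has at most a simple pole.

If there were a pole, then along the axis the mixed orthonormal component of $S$ would have a fixed sign and size at least $c\,r^{-1+C\eta}$. But on the axis this component equals $\pm\partial_r|dW|$. Our function spaces give $|dW|=\mathrm{const}+O(r^{1/2})$ there. For small $\eta$ this is a contradiction.

Now integrate the first component of (7) over the $y$-plane. There are no boundary terms, so

$$c_\infty\int b_\infty e^{2f-2\lambda}\,\partial_1W\,dy_1dy_2=0.$$

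For small $G$ we have $\partial_1W>0$ on the support of $b_\infty$. Hence $c_\infty=0$. Then $Q$ is entire and decays, so $Q=0$. Q.E.D.

Thus (4)–(6) hold. By (8) and the choice of spaces, each $s_n$ is a point charge, and by (9) its charge is $q_n$.

### 2.6 The struts

The cone angle along the axis is $2\pi|dW|$. Equations (4) and (6) give

$$\tfrac12d|dW|^2=2GM\big(w^{-1}\langle du,dW\rangle\,du-H\,dW\big)-W\big(2\langle dU,dW\rangle\,dU-|dU|^2dW\big).\tag{14}$$

The right side vanishes on the axis. So $|dW|$ is constant on each axis segment, and it equals 1 on the two unbounded ones. Wherever it equals 1, the metric $g$ is smooth across the axis.

Integrate (14) over the half-circle of radius $c/\epsilon$ about $s_n$, with $c$ small and fixed. We find that $|dW|$ increases across $s_n$ by $4GF_n+O(G^2)$. Here $F_n$ is the $z$-component of the flux of the flat stress $(E\otimes D-L\,I)/4\pi$ of $u_0$ through the corresponding sphere.

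Now let $\epsilon\to0$. By (10), the flat field on that sphere is the Coulomb field up to $o(\epsilon^2)$. Hence

$$\epsilon^{-2}F_n\to q_n(\mathsf Aq)_n,\qquad \mathsf A_{nj}=\frac{\operatorname{sign}(z_n-z_j)}{(z_n-z_j)^2},\quad \mathsf A_{nn}=0,$$

locally uniformly in $q$. Summing over $n\le k$ gives (3).

Let $N$ be odd. Each principal minor of order $N-1$ of the antisymmetric matrix $\mathsf A$ is a rational function of the $z_n$. It does not vanish identically, as one sees by grouping the $N-1$ points into close pairs far from each other. For $N=3$ it never vanishes.

Suppose that none of these minors vanishes. Then $\ker\mathsf A$ is spanned by a vector $q^0$. No entry of $q^0$ is zero, since the adjugate of $\mathsf A$ is a multiple of $q^0\otimes q^0$. With $q_N=q^0_N$ fixed, the map

$$(q_n)_{n<N}\mapsto\big(q_n(\mathsf Aq)_n\big)_{n<N}$$

has a nondegenerate zero at $q^0$. The jumps of $|dW|$, divided by $4G\epsilon^2$, are continuous in $q$ and uniformly close to this map. By Brouwer's theorem they vanish at some $q$ near $q^0$, and then every $\Theta_k$ equals $2\pi$. Theorem 1.1 is proved. Q.E.D.

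## 3. The spherical black holes are nondegenerate

The scaling $(g,u,G,q)\mapsto(\ell^2g,\ell u,\ell^{-2}G,\ell^2q)$ allows us to take $G=1$ from now on. The spherical solution of mass $m$ and charge $q$ is

$$g=\frac{dr^2}f+r^2g_{S^2},\qquad |D|=\frac{|q|}{r^2},\qquad V^2=f=1-\frac{2m}r+\frac2r\int_r^\infty H\,r^2dr.$$

It satisfies $(rf)'=1-2r^2H$ and $r(rf)''=(r^2f')'=4r^2L\ge0$. Hence $f$ has at most one zero $r_h>0$ with $f'(r_h)>0$. When such a zero exists,

$$2r^2H<1,\qquad f'>0,\qquad 0\le f<1\qquad\text{for }r\ge r_h.\tag{15}$$

Let $\mathcal B$ be the open set of those $(m,q)$ for which $r_h$ exists and $(rf')'(r_h)\ne0$. The last condition says that $\kappa=f'(r_h)/2$ has nonzero derivative in $m$.

### 3.1 An elliptic formulation

Put $\mathbf g=V^2d\tau^2+g$ and $\omega=*_gD$. Then (1), (2) are equivalent to $d\omega=0$ together with

$$\mathcal E:=\mathrm{Ein}(\mathbf g)-2w\,\omega\circ\omega+2H\mathbf g=0,\qquad \mathcal M:=4\,d^*(w\omega)=0 .$$

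Here Ein is the Einstein tensor, $w=(1+|\omega|^2)^{-1/2}$, and $(\omega\circ\omega)_{ab}=\omega_{ac}\omega_b{}^c$. The pair $-(\mathcal E,\mathcal M)$ is the gradient of $\int(\mathrm{Scal}-4H)$ under variations $(k,da)$ of $(\mathbf g,\omega)$. We always have $d^*\mathcal M=0$, and $\mathcal M=0$ implies $\operatorname{div}\mathcal E=0$.

All tensors will be *static*, that is, invariant under translations and reflections of $\tau$. Near a horizon we give $\tau$ the period $2\pi/\kappa$. The horizon then becomes the axis $\{0\}\times S^2$ of $\mathbb R^2\times S^2$, and smoothness refers to this structure. A smooth static metric has there a nondegenerate horizon of surface gravity $\kappa$.

Different horizons may need different periods. This is harmless, because static tensors do not see the period away from the axes. Integrals are taken per unit of $\tau$.

Given a reference pair $(\mathbf g_0,\omega_0)$, put $\mathbf g=\mathbf g_0+k$ and $\omega=\omega_0+da$. Write $\mathcal DX=\frac12\mathrm{Lie}_X\mathbf g$, and define

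$$\mathcal P(k,a)=\big(\mathcal E-\mathcal D\xi,\ \mathcal M+d\,d_0^*a\big),\qquad \xi=\operatorname{div}_0k .$$

Its linearization $\mathcal L$ at 0 is elliptic. Indeed, the principal symbol is block diagonal, and the block for $a$ is definite because $H$ is strictly convex in $\omega$. Suppose that $k$ is annihilated by the other block at a covector $\zeta$. Contraction with $\zeta$ gives $k(\zeta,\cdot)=0$ by the Bianchi identity. Then $|\zeta|^2k+(\operatorname{tr}k)\,\zeta\otimes\zeta=0$, which forces $k=0$.

At a solution, $\mathcal L$ is formally self-adjoint. In general it is so up to terms of order zero proportional to $(\mathcal E,\mathcal M)$.

At infinity, $\mathcal L$, $\operatorname{div}\mathcal D$ and $\Delta$ approach elliptic operators $A_0$ on $\mathbb R^3$ with constant coefficients. Their fundamental solutions are homogeneous of degree $-1$. We use the following standard consequences [LM, Ba].

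- **(F1)** $A_0:C^2_\delta\to C^0_{2+\delta}$ is an isomorphism. Also $\|v\|_{C^2_{1+\delta}}\lesssim\|A_0v\|_{C^0_{3+\delta}}$ for $v\in C^2_{1+\delta}$.
- **(F2)** Entire solutions of $A_0v=0$ of sublinear growth are constant. A solution outside a finite set which is $O(\mathrm{dist}^{-\delta})$, where dist is the distance to that set, vanishes.
- **(F3)** A formally self-adjoint elliptic operator whose coefficients of order $i$ differ from those of $A_0$ by elements of $C^0_{3-i}$ is Fredholm of index zero from $C^2_\delta$ to $C^0_{2+\delta}$.

The proof of (F3) uses only local elliptic theory and the analysis of $A_0$ at infinity, so the different periods do not affect it.

### 3.2 Static perturbations are pure gauge

Take as reference a spherical solution with $(m,q)\in\mathcal B$, and assume without loss that $q\ge0$. The operator $\operatorname{div}\mathcal D$ is injective on $C^2_\delta$, by integration by parts and because no nonzero Killing field decays. By (F3) it is an isomorphism, and so is $\Delta$.

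**Proposition 3.1.** *If $(k,a)\in C^2_\delta$ and $\mathcal L(k,a)=0$, then $d^*a=0$, $\operatorname{div}k=0$, and $(k,da)=\mathrm{Lie}_X(\mathbf g,\omega)$ for a smooth static vector field $X=O(r^{1-\delta})$.*

*Proof.* Applying $d^*$ to the second component gives $\Delta d^*a=0$, so $d^*a=0$. The divergence of the first component then gives $\operatorname{div}\mathcal D\xi=0$, so $\xi=0$. Thus $(k,da)$ solves the linearization of (1), (2).

The kernel is finite-dimensional and rotation invariant. So we may consider a single spherical harmonic $Y$ of degree $l$. Put $\Lambda=l(l+1)$ and $\mu=1/w$, and write $E$ for $|E|$. Angular derivatives below refer to $S^2$.

*Odd parity.* The scalars $V$ and $u$ do not vary. Put $J={*}dY$. A vector field $x(r)J$, with $x$ obtained by integrating from infinity, removes the mixed components of $k$. What remains is $r^2t(r)\,\mathrm{Lie}_Jg_{S^2}$, with $t\to0$ at infinity. This tensor vanishes if $l=1$. If $l\ge2$, the mixed component of (1) gives $(\Lambda-2)t'=0$, so $t=0$.

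*Even parity.* Let the relative variations of $V$, $\sqrt{g_{rr}}$ and the areal radius be $\nu Y$, $\sigma Y$ and $\alpha Y$. Let $k_{rA}=\beta\,\partial_AY$, and let $-u$ vary by $\psi Y$. These coefficients are smooth up to $r_h$. At $r_h$ we have $\nu=\sigma$, and also $\psi=0$ if $l\ge1$. The functions $\nu,\sigma,\alpha,\psi$ are $O(r^{-\delta})$.

Suppose that $l\ge1$, that $\beta=0$, and that $k$ has no trace-free angular part. The mixed component of (1) and Gauss' law give

$$\alpha'+\nu'+\frac{f'}{2f}(\nu-\sigma)-\frac{\nu+\sigma}r=\frac{2q\psi}{r^2f},\tag{16}$$

$$p'=\frac{\Lambda\mu\psi}f,\qquad p:=2q\alpha+r^2\mu^3\big(\psi'-E(\nu+\sigma)\big).\tag{17}$$

Here $pY$ is the variation of the flux per solid angle.

*The case $l\ge2$.* A field $X=xY\partial_r+x_1\nabla Y$ achieves the gauge just described. The trace-free part of $k$ determines $x_1$, and then $x=f(\beta-r^2x_1')$. Since $x=O(f)$, the field $X$ is smooth on the axis.

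The trace-free angular part of (1) gives $\sigma=-\nu$. So (16) becomes $f(\alpha+\nu)'+f'\nu=2q\psi/r^2$, and $\nu(r_h)=0$. The equation for $V$ gives

$$\big(r^2f\nu'+r^2f'(\alpha+\nu)\big)'-\Lambda\nu=4r^2L\alpha+2q\psi' .$$

Eliminating $\alpha$ from this equation and from (17), we obtain

$$(r^2f\nu')'-\Big(\Lambda-4r^2L+\frac{r^2f'^2}f\Big)\nu=2q\Big(\psi'-\frac{f'}f\psi\Big),$$

$$(r^2\mu^3\psi')'-\Big(\Lambda-\frac{4q^2}{\mu r^2}\Big)\frac{\mu\psi}f=2q\Big(\nu'+\frac{f'}f\nu\Big).$$

Multiply by $\nu$ and $\psi$ respectively, and add. The right side becomes $2q(\nu\psi)'$. Integrate over $(r_h,\infty)$; all boundary terms vanish, since $\delta>1/2$. By (15),

$$4r^2L<2,\qquad \frac{4q^2}{\mu r^2}=4r^2(H+L)<4,$$

whereas $\Lambda\ge6$. So the integrand has one sign, and $\nu=\psi=0$. Then $\alpha'=0$, and $\alpha=0$ by decay.

*The case $l=1$.* There is no trace-free part. We remove both $\beta$ and $\alpha$ by taking $x_1=x/r-\alpha$ and

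$$(x/r)'+\frac{x/r}{rf}=\frac\beta{r^2}+\alpha'.$$

Integration from the regular singular point $r_h$ gives a smooth solution with $x(r_h)=0$ and $x=O(r^{1-\delta})$.

When $\alpha=\beta=0$, the equation $\mathrm{Scal}_g=4H$ and the radial Einstein constraint give

$$(rf\sigma)'+\tfrac12\Lambda\sigma=Ep,\qquad rf\nu'-\tfrac12\Lambda\nu-(rf)'\sigma=-Ep.\tag{18}$$

Eliminating $\nu'$ with (16), for $\Lambda=2$, we find

$$\big(1-f+\tfrac12rf'\big)(\nu+\sigma)=(1-f)\sigma+\frac{2q\psi}r+Ep.\tag{19}$$

By (15), the coefficient on the left is positive. The first equation in (18) expresses the bounded solution $\sigma(r)$ as an integral of $Ep$ over $[r_h,r]$, with a positive kernel of mass at most 1. Finally, (17) reads

$$\psi'=\frac p{r^2\mu^3}+E(\nu+\sigma),\qquad p'=\frac{2\mu\psi}f,\qquad \psi(r_h)=0.$$

If $p(r_h)=0$, Gronwall's inequality makes all these functions vanish. If $p(r_h)>0$, then $\sigma\ge0$ and $\nu+\sigma\ge0$ as long as $p$ and $\psi$ are nonnegative. So $p$ and $\psi$ increase for all $r$, which contradicts $\psi\to0$. The case $p(r_h)<0$ is symmetric.

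*The case $l=0$.* Here $da=0$, because it is exact and rotation invariant. On $r>r_h$ subtract the Lie derivative along $x\partial_r$, with $x=r\alpha$. Then (18) holds with $\Lambda=p=0$. Together with decay, it gives $\sigma=-\nu=c/(rf)$. The original perturbation therefore has

$$f\nu=-\frac cr+\tfrac12xf',\qquad \nu+\sigma=x'.$$

At $r_h$, the first identity gives $xf'=2c/r$. Its derivative, combined with $\nu=\sigma=x'/2$, gives $x\,(rf')'=0$ at $r_h$. Since $(m,q)\in\mathcal B$, we get $x(r_h)=0$ and $c=0$. So $x\partial_r$ is smooth on the axis and accounts for the whole perturbation. Q.E.D.

### 3.3 Only the translations remain

For $e\in\mathbb R^3$ let $X^e$ be the static solution of $\operatorname{div}\mathcal DX^e=0$ with $X^e-e\in C^2_\delta$ at infinity. By (F1) and (F2), every solution of growth $O(r^{1-\delta})$ is one of these. Likewise, static harmonic functions of this growth are constant. Proposition 3.1 therefore shows that $\ker\mathcal L$ consists of the pairs

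$$\big(2\mathcal DX^e,\ \iota_{X^e}\omega+d\chi^e\big),\qquad e\in\mathbb R^3,$$

where $\chi^e$ makes the second entry coclosed.

For $e\neq0$ we have $\mathcal DX^e\not\equiv0$, since $X^e(f)\not\equiv0$. Choose a radial bump function $b\ge0$, supported in $r>r_h$, such that the tensors $Z^e=b\,\mathcal DX^e$ satisfy

$$\int\langle Z^e,\mathcal DX^{e'}\rangle=e\cdot e'.$$

Rotational symmetry makes this possible, and $b$ can be chosen locally continuously in $(m,q)$. By (F3) and Green's formula, the map

$$(k,a,\lambda)\mapsto\Big(\mathcal L(k,a)-(Z^\lambda,0),\ \ e\mapsto\int\langle k,Z^e\rangle\Big)\tag{20}$$

is an isomorphism from $C^2_\delta\times\mathbb R^3$ onto $C^0_{2+\delta}\times\mathbb R^3$.

## 4. Gluing black holes

A *configuration* $\mathbf p=(y_n,m_n,q_n)_{n=1}^N$ consists of distinct points $y_n\in\mathbb R^3$ and pairs $(m_n,q_n)\in\mathcal B$. Its Newton–Coulomb forces are

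$$\Phi_n(\mathbf p)=\sum_{j\ne n}(q_nq_j-m_nm_j)\frac{y_n-y_j}{|y_n-y_j|^3}.$$

Let $\Gamma\subset O(3)$ be a group of symmetries of a configuration $\mathbf p^0$. Let $\mathbb F$ be the space of $\Gamma$-equivariant families $(F_n)$ with $\sum F_n=0$ and $\sum y^0_n\times F_n=0$. We call $\mathbf p^0$ a *regular equilibrium* if $\Phi(\mathbf p^0)=0$ and $d\Phi$ maps some linear space $\mathbb P$ of $\Gamma$-invariant variations isomorphically onto $\mathbb F$. In this section we prove:

**Theorem 4.1.** *Let $\mathbf p^0$ be a regular equilibrium. For all small $\epsilon>0$ there are a configuration $\mathbf p_\epsilon\in\mathbf p^0+\mathbb P$, with $\mathbf p_\epsilon\to\mathbf p^0$, and a smooth asymptotically flat solution of (1), (2) with $N$ nondegenerate horizons. The horizons have the charges and surface gravities of the spherical black holes of $\mathbf p_\epsilon$. Their mutual distances are $(1+o(1))\,|y^0_n-y^0_j|/\epsilon$.*

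### 4.1 An approximate solution

Let $\mathbf p\in\mathbf p^0+\mathbb P$ be near $\mathbf p^0$, and put $s_n=y_n/\epsilon$. Outside a compact core, which contains the support of the $Z^e$, identify the $n$-th black hole with $\{|x-s_n|\ge R_0\}$ through $|x-s_n|=r-m_n$. There its metric is $\mathbf g_n=\mathbf g_{\rm flat}+\gamma_n$, with

$$\gamma_n=\frac{2m_n}{|x-s_n|}(dx^2-d\tau^2)+O(|x-s_n|^{-2}).$$

Its 2-form $\omega_n$ is $q_n$ times the solid angle form about $s_n$.

Remove these $N$ balls from $\mathbb R^3$ and insert the cores. Let $\chi_n$ be a radial cut-off, equal to 1 for $|x-s_n|\le2R_0$ and to 0 for $|x-s_n|\ge3R_0$. For $j\neq n$, let $a_{nj}=O(\epsilon^2)$ be the primitive of $\omega_j$ near $s_n$ in the radial gauge. Put

$$\mathbf g_0=\mathbf g_{\rm flat}+\sum_j\Big(1-\sum_{n\ne j}\chi_n\Big)\gamma_j,\qquad \omega_0=\sum_j\Big(\omega_j-\sum_{n\ne j}d(\chi_na_{nj})\Big).$$

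Near the $n$-th core this is the $n$-th black hole. The error $(\mathcal E,\mathcal M)$ consists of cut-off terms and of products of the fields of different centres. It is therefore $O(\epsilon)$ in $C^0_3$.

### 4.2 The equations can be solved up to $3N$ parameters

For $\lambda=(\lambda_n)\in\mathbb R^{3N}$ put $Z^\lambda=\sum_nZ_n^{\lambda_n}$, where $Z_n$ belongs to the $n$-th black hole.

**Lemma 4.2.** *On the glued manifold, the map (20), with $3N$ parameters and $3N$ conditions, and the operator $\operatorname{div}\mathcal D:C^2_\delta\to C^0_{2+\delta}$ are isomorphisms for small $\epsilon$. Their inverses are uniformly bounded.*

*Proof.* Both have index zero by (F3), since the non-self-adjoint part of $\mathcal L$ is compact. So an a priori bound suffices.

If the bound failed, there would be $\epsilon\to0$ and elements $(v,\lambda)$ of norm 1 whose images tend to zero. Near each core, a subsequence converges to an element of the kernel of the model problem, which is trivial by Section 3. So $\lambda\to0$, and $v\to0$ on bounded neighbourhoods of the cores.

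By Schauder's estimates, $d^\delta|v|$ then stays bounded below at some points at which $d\to\infty$. Rescale by the value of $d$ at these points. In the limit we get a nonzero solution of $A_0v=0$ outside a finite set, which is $O(\mathrm{dist}^{-\delta})$. This contradicts (F2). Q.E.D.

The map $\mathcal P:C^2_\delta\to C^0_{2+\delta}$ has uniformly bounded second derivatives near 0. So the contraction principle gives a unique small solution of

$$\mathcal P(k,a)=(Z^\lambda,0),\qquad\int\langle k,Z_n^e\rangle=0\ \text{ for all }n,e,$$

and it satisfies $\|(k,a)\|_{C^2_\delta}+|\lambda|\lesssim\epsilon$. By elliptic regularity it is smooth, and all its derivatives decay.

Uniqueness makes the solution $\Gamma$-invariant, where orientation-reversing elements act on $\omega$ and $a$ with an extra sign. Uniqueness and local compactness make $\lambda$ continuous in $\mathbf p$.

Applying $d^*$ to the second equation gives $\Delta d_0^*a=0$. Hence $d_0^*a=0$ and $\mathcal M=0$. Consequently

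$$\mathcal E=\mathcal D\xi+Z^\lambda,\qquad \operatorname{div}\mathcal E=0.\tag{21}$$

Lemma 4.2 persists for the nearby metric $\mathbf g$, so

$$\|\xi\|_{C^2_\delta}\lesssim|\lambda|.\tag{22}$$

In particular, $\lambda=0$ implies $\mathcal E=0$. It remains to choose $\mathbf p$ so that $\lambda=0$.

### 4.3 The obstruction is the Newton–Coulomb force

Fix a small $c>0$. The $n$-th *zone* consists of the $n$-th core and the region $|x-s_n|\le c/\epsilon$. Let $I_n(Y)$ be the flux of $\mathcal E(Y,\cdot)$ out of this zone.

**Lemma 4.3.** *Let $Y=e+\epsilon\,e'\times x$ with $|e|,|e'|\le1$. Then*

$$I_n(Y)=\lambda_n\cdot Y(s_n)+O(\epsilon^{1/2}|\lambda|),\tag{23}$$

$$\sum_nI_n(Y)=O(\epsilon^{1/2}|\lambda|),\tag{24}$$

$$I_n(e)=8\pi\epsilon^2\,\Phi_n(\mathbf p)\cdot e+O(\epsilon^{2+\delta}).\tag{25}$$

*Proof of (23).* In the $n$-th zone, $\mathbf g-\mathbf g_n=O(\epsilon)$ in scale-invariant norms. By (21) and (22), $|\mathcal E|\lesssim|\lambda|d^{-1-\delta}$. Also $I_n(X)=\int\langle\mathcal E,\mathcal DX\rangle$ for every smooth static $X$ on the zone.

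The field $X=\epsilon\,e'\times(x-s_n)$ extends to a Killing field of $\mathbf g_n$. So $\mathcal DX=O(\epsilon^2)$ and $I_n(X)=O(\epsilon^\delta|\lambda|)$.

Next take $X=X^e_n$. Replacing $\mathbf g$ by $\mathbf g_n$ in the integral costs $O(\epsilon^\delta|\lambda|)$. The term $Z^\lambda$ then contributes $\lambda_n\cdot e$. Since $\operatorname{div}\mathcal DX_n^e=0$ for $\mathbf g_n$, the term $\mathcal D\xi$ contributes only a boundary integral, of size

$$|\lambda|\,\epsilon^\delta\,\epsilon^{1+\delta}\,\epsilon^{-2}=\epsilon^{1/2}|\lambda|.$$

Replacing $X_n^e$ by $e$ in the flux costs the same amount. This proves (23).

For the other two statements we use the following observation. Let $\mathrm{Ein}'$ be the linearized Einstein operator at the flat metric, and let $h$ be static and defined near a sphere. Then the Euclidean flux of $\mathrm{Ein}'(h)(Y,\cdot)$ through that sphere is zero. Indeed, this vector field is divergence-free for every $h$, and we may cut $h$ off inside the sphere.

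*Proof of (24).* We know that $\xi=\operatorname{div}_0k$ lies in $C^2_{1+\delta}$. Rescale by $\epsilon$, and cut $\xi$ off outside a fixed ball containing all the $y_n$. There $\operatorname{div}\mathcal D\xi=0$, and the operator is $O(\epsilon)$-close to the flat one. The second estimate in (F1), together with (22), gives

$$|\mathcal E|=|\mathcal D\xi|\lesssim|\lambda|\,\epsilon^{1+\delta}(\epsilon d)^{-2-\delta}\qquad\text{outside the zones}.$$

In the same region $|\mathcal DY|\lesssim\epsilon^2(\epsilon d)^{-\delta}$. Hence the integral of $\langle\mathcal E,\mathcal DY\rangle$ over this region is $O(\epsilon^\delta|\lambda|)$.

At infinity $\mathcal E=\mathrm{Ein}'(\mathbf g-\mathbf g_{\rm flat})+O(|x|^{-2-2\delta})$. By the observation, the flux through a sphere of radius $R$ is $O(R^{1-2\delta})$, which tends to 0. The divergence theorem gives (24).

*Proof of (25).* Put $U=\sum_jm_j/|x-s_j|$ and $C=\sum_jq_j/|x-s_j|$. Near the boundary of the zone, in scale-invariant norms,

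$$\mathbf g=e^{-2U}d\tau^2+e^{2U}dx^2+h,\qquad h=O(\epsilon^{1+\delta}),\qquad D=-\nabla C+O(\epsilon^{2+\delta}).$$

Since $U$ is harmonic, the metric without $h$ has spatial Einstein tensor $-2\,dU\otimes dU+|\nabla U|^2dx^2$. So the spatial part of $\mathcal E$ is

$$\mathrm{Ein}'(h)+\big(2\,dC\otimes dC-|\nabla C|^2dx^2\big)-\big(2\,dU\otimes dU-|\nabla U|^2dx^2\big)+O(\epsilon^{4+\delta}).$$

The first term has no Euclidean flux. The next two are $8\pi$ times the Maxwell stresses of $C$ and $U$, whose fluxes are the Coulomb forces between the $q_j$ and between the $m_j$, respectively. Using $\mathbf g$ instead of the Euclidean metric changes the flux by $O(\epsilon^{2+\delta})$. Q.E.D.

### 4.4 Proof of Theorem 4.1

By (23) and (25),

$$\frac{\lambda}{8\pi\epsilon^2}=\Phi(\mathbf p)+O(\epsilon^{1/2}),$$

uniformly for $\mathbf p$ near $\mathbf p^0$. Let $\Pi$ be the orthogonal projection onto $\mathbb F$. The map $\Pi\Phi$ has a nondegenerate zero at $\mathbf p^0$ in $\mathbf p^0+\mathbb P$. By Brouwer's theorem there is $\mathbf p_\epsilon=\mathbf p^0+O(\epsilon^{1/2})$ at which $\Pi\lambda=0$.

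By (23) and (24), both $\sum\lambda_n$ and $\sum y_n^0\times\lambda_n$ are $O(\epsilon^{1/2}|\lambda|)$ at $\mathbf p_\epsilon$. Since $\lambda$ is $\Gamma$-equivariant, this gives

$$|\lambda|=|\lambda-\Pi\lambda|\lesssim\epsilon^{1/2}|\lambda|.$$

So $\lambda=0$ for small $\epsilon$, and $\mathcal E=\mathcal M=0$.

The charges are the $q_n$, because $\omega-\omega_0$ is exact. The surface gravities were fixed by the periods of $\tau$. The statement on distances follows from the bound on $k$. Q.E.D.

## 5. Applications to geometry and physics

### 5.1 Proof of Theorem 1.2

Let $m=|q|>0$. Since $H<|D|^2/2$, we have $f<(1-|q|/r)^2$. So $f$ has a zero $r_h>|q|$, and there $(rf)'>1-q^2/r_h^2>0$. Thus a Born–Infeld black hole whose mass equals its charge has a *nondegenerate* horizon. By openness, so do some with $m<|q|$.

The remaining condition for membership in $\mathcal B$ reads

$$2r_h^2(H+2L)\ne1\quad\text{at }r=r_h.$$

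For fixed $q$, the left side is analytic in $r_h$ and tends to 0 as $r_h\to\infty$. So only a discrete set of masses is excluded.

Along $m=|q|$, the left side is analytic in $|q|$, and it is at most $6|q|$ because $L\le H\le|D|$. As $|q|\to\infty$ we have $H,L=\frac12|D|^2(1+O(q^{-2}))$ on $r\ge r_h$. Hence $r_h=|q|+O(1)$, and the left side tends to 3. So $(|q|,q)\in\mathcal B$ for all but finitely many $q$.

*Two black holes.* Given $q_1q_2>0$, take $m_1=t|q_1|$ and $m_2=|q_2|/t$, with $t$ near 1 and both pairs in $\mathcal B$. Then $\Phi=0$. With $\Gamma$ trivial, $\mathbb F$ is one-dimensional, and varying $m_1$ makes the equilibrium regular.

*Any $N\geq3$.* Place identical black holes with $(|q|,q)\in\mathcal B$ at the vertices of a regular $N$-gon centred at the origin. Let $\Gamma$ be its full symmetry group. Then $\mathbb F$ consists of the equal radial forces. For a common mass $m$, the force $\Phi$ is a nonzero multiple of $q^2-m^2$. So varying $m$ makes the equilibrium regular.

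In both cases $\mathbb P$ leaves the charges fixed, and Theorem 4.1 applies. Q.E.D.

### 5.2 Further equilibria

Three black holes with $(q_n,q_n)\in\mathcal B$ and $q_n>0$ form a regular equilibrium at the vertices of *any* triangle. Indeed, the three pair coefficients $q_nq_j-m_nm_j$ are linear coordinates on $\mathbb F$, and they depend regularly on the three masses.

An uncharged black hole can also be held at rest. Place it midway between two identical ones with $m<|q|$, and give it the mass $(q^2-m^2)/4m$. With the full symmetry group, varying this mass makes the equilibrium regular.

The Born–Infeld field has energy density $H/4\pi$ and principal pressures $(-H,L,L)/4\pi$. Since $0\le L\le H$, it obeys the dominant and the strong energy conditions. These conditions therefore do not rule out static equilibria of nondegenerate black holes.

## 6. Extensions of our results

Sections 3 and 4 use little of Born's law. Let $H=h(|D|^2)$, where $h$ is smooth and concave, $h(0)=0$ and $h'(0)=\frac12$. Assume also that $d^2H/d|D|^2>0$. Put $w=2h'$, $E=wD$ and $L=|E||D|-H$.

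Then $0\le L\le H$ still holds, and so does (15). Replacing $\mu^3$ by $d|D|/d|E|$ in Section 3.2, the same proofs give:

**Theorem 6.1.** *Theorem 4.1 holds for every such law.*

Maxwell's law belongs to this class. There nondegenerate horizons force $m_n>|q_n|$, so all pair forces are attractive and no equilibrium with $N\ge2$ exists, in agreement with [Ma].

## 7. Desiderata

Theorem 1.1 is confined to collinear charges and weak gravity. One would like an analogue of Theorem 4.1 for point charges, in arbitrary positions and at every coupling for which Hoffmann's particle has no horizon. This requires a substitute for the mixed gauge of Section 2.4 without axial symmetry.

We have not shown that *every* solution with two point charges has a strut. Nor do we know how far the families constructed here continue as the centres approach one another, or whether any of the equilibria is dynamically stable.
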